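\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ahlo}{a_\mu^{\text{HLO}}}
\newcommand{\dah}{\Delta\alpha_{\text{had}}}
\newcommand{\Kh}{\hat K}

\begin{document}

\title{Muon magnetic anomaly: sum rules for MUonE\\ with a bounded remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The leading hadronic term $\ahlo$ limits the standard model test provided by
the muon magnetic anomaly. The MUonE experiment will cover 86\% of the
space-like integral for this term. Existing ways of obtaining the total rely
on fit functions whose bias has no proven bound. We derive explicit sum rules
that give $\ahlo$ from one weighted integral over the measured range and three
perturbative values of the Adler function. For every non-negative hadronic
spectral function the remainder is at most 0.2\%. With the pion form factor
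below 0.55\,GeV known to a factor of two, the projected statistical and
worst-case theoretical errors combine to 0.41\%. They combine to 0.49\% if the
normalization of the cross section is left free. We also prove that no
analysis based on analyticity and positivity alone can guarantee better than
0.9\% at the design luminosity. Detector systematics are not included.
\end{abstract}

\section{The hadronic term in the muon magnetic anomaly \label{sec:motiv}}

The muon magnetic anomaly, $a_\mu=(g_\mu-2)/2$, is now measured several times
more precisely than it can be calculated. The Fermilab experiment has
concluded with an uncertainty of 127\,ppb~\cite{FNAL}. The standard model
prediction is limited by the leading order hadronic vacuum polarization (HVP)
term. The Muon $g-2$ Theory Initiative evaluated this term as
$\ahlo=693.1(4.0)\times10^{-10}$ from $e^+e^-$ data in 2020~\cite{WP20}, and
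as $713.2(6.1)\times10^{-10}$ from lattice QCD in 2025~\cite{WP25}. A hybrid
calculation has reached 0.48\%~\cite{BMW}, but the disagreement between the two
approaches, and among the $e^+e^-\to\pi^+\pi^-$ experiments, is unresolved.

The MUonE experiment at CERN~\cite{CPTV,Abbiendi,LoI}, reviewed by
Po\v{c}ani\'c~\cite{Pocanic}, offers a third approach. It measures the
hadronic running of $\alpha$ in elastic $\mu$-$e$ scattering, and uses the
relation~\cite{LPdR}
\begin{equation}
  \ahlo=\frac{\alpha}{\pi}\int_0^1dx\,(1-x)\,\dah[t(x)]\,,\qquad
  t(x)=-\frac{x^2m_\mu^2}{1-x}\,.
  \label{eq:master}
\end{equation}
Its goals are a statistical uncertainty near 0.3\% and an overall uncertainty
below 0.5\%. A 160\,GeV beam, however, reaches only
$0.001<-t<0.153\,\text{GeV}^2$. The unmeasured part of Eq.~(\ref{eq:master})
is about 14\% of the total, almost thirty times the allowed error.

Several remedies have been proposed. The collaboration fits and extrapolates a
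two-parameter ``lepton-like'' function~\cite{Abbiendi22}. Greynat and
de~Rafael~\cite{GdR} construct approximants with the asymptotic behavior of
QCD. Boito, London, Masjuan and Rojas~\cite{Boito} fit Pad\'e and D-Log
approximants, which exploit the positivity of the spectral function. As they
point out, the underlying convergence theorems do not strictly apply to fits.
Closest to our work, Ignatov, Pilato, Teubner and Venanzoni~\cite{Ignatov}
approximate the dispersive kernel by powers of $s$, following
Ref.~\cite{BDS}. They obtain 99\% of $\ahlo$ from three derivatives of $\dah$
at $t=0$, and the rest from perturbative QCD and $e^+e^-$ data. The
derivatives must still be taken from a fit function. In all of these methods
the bias is assessed on selected trial spectra, although the spectrum is what
is in dispute.

Below we eliminate the fit function and bound the resulting error for all
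spectra at once. The general tools are not new. Approximating a kernel by
measurable ones while controlling the variance is the idea of Backus and
Gilbert~\cite{BG}, developed for lattice QCD by Hansen, Lupo and
Tantalo~\cite{HLT}. Pointwise kernel inequalities have been combined with
positivity to bound lattice observables by Lawrence~\cite{Lawrence} and by
Abbott {\em et al.}~\cite{Abbott}. To our knowledge, the explicit sum rules
for MUonE, their remainder bounds, and the limit on analyses that use
positivity alone are new. All numbers derived here are evaluations of
elementary functions and integrals. No data or simulations are used.

\section{The finite-range sum rules \label{sec:rules}}

Let $R(s)\ge0$ be the usual hadronic cross section ratio. We take its
threshold to be $4m_\pi^2$.\footnote{We thereby omit the tail of the
$\pi^0\gamma$ channel below $2m_\pi$. We likewise ignore $O(\alpha)$ effects in
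the estimate of $a_{\text{thr}}$ in Sec.~\ref{sec:reach}. The whole
$\pi^0\gamma$ contribution to $\ahlo$ below 0.6\,GeV is about
$0.1\times10^{-10}$~\cite{KNT}.}
The running of $\alpha$ and the Adler function obey the dispersion relations
\begin{equation}
  \dah(-Q^2)=\frac{\alpha Q^2}{3\pi}\int\frac{R(s)\,ds}{s(s+Q^2)}\,,\qquad
  D(Q^2)=Q^2\int\frac{R(s)\,ds}{(s+Q^2)^2}\,.
  \label{eq:disp}
\end{equation}
We measure momenta in units of $Q_0^2=13.7\,m_\mu^2=0.1529\,\text{GeV}^2$, and
set
\begin{equation*}
  z=\frac{Q^2}{Q_0^2}\,,\qquad v=\frac{Q_0^2}{s}\,,\qquad
  d\mu=\Big(\frac{\alpha m_\mu}{3\pi}\Big)^2\frac{R(s)\,ds}{s^2}\,.
\end{equation*}
MUonE covers $z_0\le z\le1$, with $z_0=1/150$. The non-negative measure $\mu$
is supported on $v\le1.963$. Equations~(\ref{eq:disp}) become
\begin{equation}
  F(z)\equiv\kappa\,\frac{\dah(-zQ_0^2)}{z}=\int\frac{d\mu}{1+zv}\,,\qquad
  G(Z)\equiv\Big(\frac{\alpha}{3\pi}\Big)^2\frac{D(ZQ_0^2)}{13.7\,Z}
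      =\int\frac{d\mu}{(1+Zv)^2}\,,
  \label{eq:FG}
\end{equation}
where $\kappa=\alpha/(41.1\pi)$. Inserting the first relation in
Eq.~(\ref{eq:master}) gives
\begin{equation}
  \ahlo=\int\Kh(v)\,d\mu\,,\qquad
  \Kh(v)=\int_0^1\frac{3x^2\,dx}{1+z(x)\,v}\,,\qquad
  z(x)=\frac{x^2}{13.7\,(1-x)}\,.
  \label{eq:K}
\end{equation}
The kernel $\Kh$ is positive, decreasing and convex, with $\Kh(0)=1$.

We approximate $\Kh$ by a combination of the kernels in Eq.~(\ref{eq:FG}),
\begin{equation}
  W(v)=\int_{z_0}^1\frac{w(z)\,dz}{1+zv}+\sum_{i=1}^3\frac{d_i}{(1+Z_iv)^2}\,,
  \qquad w(z)=\frac{c_{-1}}{z}+c_0+c_1z+c_2z^2\,,
  \label{eq:W}
\end{equation}
and denote the residual by $\eta=\Kh-W$. We take $Z_i=20$, 40 and 80. These
correspond to $Q^2=3.06$, 6.12 and $12.2\,\text{GeV}^2$, where $D$ can be
computed in perturbative QCD with small power corrections~\cite{EJKV,Davier}.

Table~\ref{tab:rules} lists three sets of coefficients. They were chosen to
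level the oscillations of $\eta$ while keeping $w$ small. Rule~A has the lowest
statistical error. Rule~B uses only the shape of the cross section, because
its $c_{-1}$ is defined by
\begin{equation}
  \int_{z_0}^1w(z)\,\frac{dz}{z}=0\,.
  \label{eq:shape}
\end{equation}
Rule~C needs no information on $R$ near threshold.

\begin{table}[t]
  \caption{Coefficients of the three sum rules, the range $v\le v_c$ in which
    the residual is bounded, and the bound $\delta$. The entry $c_{-1}$ of
    rule~B follows from Eq.~(\ref{eq:shape}). All other entries are exact.}
  \label{tab:rules}
  \begin{center}\small
  \begin{tabular}{|c|rrrr|rrr|c|c|}
    \hline
    rule & $c_{-1}$ & $c_0$ & $c_1$ & $c_2$ & $d_1$ & $d_2$ & $d_3$
         & $v_c$ & $\delta$\\
    \hline
    A & 0 & 2.3013 & $-5.32$ & 4 & 0.135 & $-0.158$ & 0.065 & 1/2 & 0.17\%\\
    B & $-0.09735855$ & 4.152 & $-9.36$ & 6 & 0.152 & $-0.183$ & 0.076
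      & 1/2 & 0.20\%\\
    C & 0 & 4.378 & $-18.11$ & 17 & 0.137 & $-0.168$ & 0.072 & 2 & 0.20\%\\
    \hline
  \end{tabular}
  \end{center}
\end{table}

Our main result replaces Eq.~(\ref{eq:master}). {\em For each rule in
Table~\ref{tab:rules}, and every $R(s)\ge0$ for which $\ahlo$ is finite,}
\begin{equation}
  \boxed{\;
  \ahlo=\int_{z_0}^1w(z)F(z)\,dz+\sum_{i=1}^3d_i\,G(Z_i)
        +a_{\text{thr}}+a_{\text{rem}}\,,\qquad
  |a_{\text{rem}}|\le\delta\,\ahlo\,,\;}
  \label{eq:sumrule}
\end{equation}
{\em where $a_{\text{thr}}=\int_{v>v_c}\eta\,d\mu$.}

The first term is measured by MUonE and carries about 99\% of the total. The
Adler term is about $4\times10^{-10}$. The threshold term vanishes for rule~C.
For rules A and B it involves only $s<s_c=2Q_0^2=(0.553\,\text{GeV})^2$, and
is about $1\times10^{-10}$. The $\rho$ peak, where the $e^+e^-$ experiments
disagree most, and all higher states enter the bound only through $R\ge0$.

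To prove Eq.~(\ref{eq:sumrule}), integrate $\Kh=W+\eta$ against $d\mu$ and use
Eq.~(\ref{eq:FG}). This gives the identity, with
$a_{\text{rem}}=\int_{v\le v_c}\eta\,d\mu$. Since $\mu\ge0$, the bound follows
from the pointwise inequality
\begin{equation}
  |\eta(v)|\le\delta\,\Kh(v)\qquad\text{for}\quad0\le v\le v_c\,,
  \label{eq:pointwise}
\end{equation}
which we establish next.

\section{The bound on the residual kernel \label{sec:proof}}

Both kernels are elementary. With $r=v/13.7=y/(1+y)^2$ and $0<y<1$, one
has~\cite{JN}
\begin{equation}
  \Kh=\frac3r\left[y^2-\frac{y^4}{2}
     +\frac{(1+y^2)(1+y)^2}{y^2}\Big(\ln(1+y)-y+\frac{y^2}{2}\Big)
     +\frac{1+y}{1-y}\,y^2\ln y\right].
  \label{eq:Kclosed}
\end{equation}
The integral in Eq.~(\ref{eq:W}) equals $\sum_{k=-1}^{2}c_kH_k$, where
\begin{equation}
  H_0=\frac1v\ln\frac{1+v}{1+z_0v}\,,\quad
  H_{-1}=\ln150-vH_0\,,\quad
  H_k=\frac1v\Big(\frac{1-z_0^k}{k}-H_{k-1}\Big)\quad(k=1,2)\,.
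  \label{eq:H}
\end{equation}
Table~\ref{tab:eta} gives the resulting values $\eta_j$ at $v_j=2^{-j/2}$. We
must still control $\eta$ between these points, and near $v=0$, where $\Kh$ is
not analytic.

\begin{table}[t]
  \caption{The kernel $\Kh$ and the residuals $10^5\,\eta$ of the three rules
    at $v_j=2^{-j/2}$, from Eqs.~(\ref{eq:W}), (\ref{eq:Kclosed}) and
    (\ref{eq:H}). The residuals are accurate to one unit. The row $j=\infty$
    is $v=0$.}
  \label{tab:eta}
  \begin{center}\small
  \begin{tabular}{|r|c|rrr||r|c|rrr|}
    \hline
    $j$ & $\Kh$ & A & B & C & $j$ & $\Kh$ & A & B & C\\
    \hline
    $-2$ & 0.630477 & 3096 & 4443 & 63 &
      10 & 0.972206 & $-86$ & $-107$ & $-99$\\
    $-1$ & 0.683638 & 2114 & 2885 & 74 &
      11 & 0.978742 & $-134$ & $-158$ & $-136$\\
    0 & 0.732688 & 1237 & 1613 & 16 &
      12 & 0.983821 & $-112$ & $-126$ & $-98$\\
    1 & 0.776975 & 556 & 697 & $-70$ &
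      13 & 0.987743 & $-41$ & $-37$ & $-12$\\
    2 & 0.816155 & 118 & 145 & $-130$ &
      14 & 0.990751 & 40 & 60 & 78\\
    3 & 0.850163 & $-84$ & $-93$ & $-128$ &
      15 & 0.993047 & 96 & 127 & 135\\
    4 & 0.879167 & $-102$ & $-107$ & $-60$ &
      16 & 0.994790 & 116 & 149 & 148\\
    5 & 0.903506 & $-18$ & $-6$ & 42 &
      17 & 0.996108 & 103 & 131 & 124\\
    6 & 0.923634 & 83 & 107 & 127 &
      18 & 0.997101 & 70 & 91 & 79\\
    7 & 0.940057 & 132 & 155 & 151 &
      19 & 0.997846 & 30 & 42 & 27\\
    8 & 0.953299 & 101 & 112 & 99 &
      20 & 0.998403 & $-9$ & $-6$ & $-22$\\
    9 & 0.963862 & 10 & 3 & $-4$ &
      $\infty$ & 1 & $-141$ & $-170$ & $-188$\\
    \hline
  \end{tabular}
  \end{center}
\end{table}

We first bound the fourth derivative of $\eta$ with respect to $u=\ln v$. For
any $z>0$, let $L=1/(1+ze^u)$ and $p=L(1-L)\in[0,1/4]$. Then $L'=-p$, and
\begin{equation*}
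  L^{(4)}=p\,(1-12p)(1-2L)\,,\qquad L^{(5)}=-p\,(1-30p+120p^2)\,.
\end{equation*}
The extrema of $L^{(4)}$ lie at $p=(30\pm\sqrt{420})/240$. With
$(1-2L)^2=1-4p$ this gives $|L^{(4)}|<0.128$. The largest value of $|L^{(5)}|$
is $1/4$, reached at $p=1/4$. Since $L^2=L+L'$, we also have
$|(L^2)^{(4)}|<0.378$. The weight $3x^2$ in Eq.~(\ref{eq:K}) integrates to
one, so that
\begin{equation}
  \Big|\frac{d^4\eta}{du^4}\Big|
  \le0.128\Big(1+\int_{z_0}^1|w|\,dz\Big)+0.378\sum_i|d_i|<0.43\,.
  \label{eq:M4}
\end{equation}
Here we used $\int|w|\,dz<0.96$, 1.07, 1.16 and $\sum|d_i|=0.358$, 0.411,
0.377 for rules A, B, C.

Next we interpolate $\eta$ by a cubic in $u$ on each interval
$[v_{j+1},v_j]$. The step is $h=\frac12\ln2$. For $-1\le j\le18$ we use the
nodes $j-1,\dots,j+2$. By Eq.~(\ref{eq:M4}) the Lagrange remainder is at most
$\frac{3}{128}h^4\times0.43<14.6\times10^{-5}$. Errors in the table are
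amplified by at most 1.25, the Lebesgue constant of the central interval. For
$j=-2$ we use the nodes $-2,\dots,1$. The remainder is then at most
$\frac1{24}h^4\times0.43<25.9\times10^{-5}$, and the amplification is below
1.64. Thus $\eta$ differs from the cubic through the tabulated values by less
than $e_j=16\times10^{-5}$ for $j\ge-1$, and by less than
$e_{-2}=28\times10^{-5}$ on the last interval.

Let $S_j=\eta_{j-1}-2\eta_j+\eta_{j+1}$, and put $S_{-2}=2S_{-1}-S_0$. At
$v=2^{-(j+\theta)/2}$, $0\le\theta\le1$, the cubic is
\begin{equation}
  (1-\theta)\eta_j+\theta\eta_{j+1}
  -\frac{\theta(1-\theta)(2-\theta)}{6}\,S_j
  -\frac{\theta(1-\theta)(1+\theta)}{6}\,S_{j+1}\,.
  \label{eq:cubic}
\end{equation}
Both fractions lie between 0 and 0.065. Writing $S^\pm=\max(\pm S,0)$, we
obtain on the whole interval
\begin{equation}
\begin{aligned}
  \eta&\le\max(\eta_j,\eta_{j+1})+0.065\,(S_j^-+S_{j+1}^-)+e_j\,,\\
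  \eta&\ge\min(\eta_j,\eta_{j+1})-0.065\,(S_j^++S_{j+1}^+)-e_j\,.
\end{aligned}
\label{eq:interval}
\end{equation}
Because $\Kh$ decreases, it suffices to compare these limits with
$\pm\delta\Kh(v_j)$. The comparison holds for $2\le j\le18$ in rules A and B,
and for $-2\le j\le18$ in rule~C. In units of $10^{-5}$, the closest cases are
\begin{align*}
  \text{A},\ j=6:&\quad 132+0.065\,(52+80)+16<156.6<170\,\Kh(v_6)\simeq157.0\,,\\
  \text{B},\ j=2:&\quad 145+16=161<200\,\Kh(v_2)\simeq163.2\,,\\
  \text{C},\ j=1:&\quad 130+0.065\,(26+62)+16<151.8<200\,\Kh(v_1)\simeq155.4\,.
\end{align*}

There remains the range $0\le v\le v_*$, with
$v_*=v_{19}=1.3811\times10^{-3}$. Here $(1+80v)^4<1.53$. Dropping the positive
$d_1$ term, we find for all three rules
\begin{equation*}
  \frac{d^2W}{dv^2}\ge6\Big(\frac{6400\,d_3}{1.53}-1600\,|d_2|\Big)
     -2\int_{z_0}^1|w|\,dz>100\,.
\end{equation*}
Hence $W$ is convex in this range. It lies above its tangent at $v=0$, whose
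slope is $-b$ with $b=\int wz\,dz+2\sum d_iZ_i<3.54$, 3.96, 3.97. The convex
function $\Kh$ lies below its chord. Therefore $\eta$ lies below the straight
line that starts at $\eta(0)<0$ and ends at
\begin{equation*}
  \eta(0)+bv_*-[1-\Kh(v_*)]\le(134,\ 163,\ 147)\times10^{-5}\,.
\end{equation*}
For the lower limit we use that $W$ lies below its chord. By
Table~\ref{tab:eta}, this gives $W(v)\le W(0)-2.7\,v$. Moreover,
\begin{equation*}
  1-\Kh=\int_0^1 3x^2\,\frac{x^2r}{1-x+x^2r}\,dx
  \le3r\ln\Big(1+\frac1r\Big)\le3r^2+36\,r+3e^{-13}\,,
\end{equation*}
where the last step uses $r\ln(1/r)\le12\,r+e^{-13}$. Since $2.7\,v=36.99\,r$,
it follows that
\begin{equation*}
  \eta\ge\eta(0)-3e^{-13}\ge-(143,\ 172,\ 190)\times10^{-5}\,.
\end{equation*}
Both limits are smaller in magnitude than
$\delta\Kh(v_*)>(169,\ 199,\ 199)\times10^{-5}$. This completes the proof of
Eq.~(\ref{eq:pointwise}), and hence of Eq.~(\ref{eq:sumrule}).

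\section{The precision at the MUonE design luminosity \label{sec:reach}}

Equation~(\ref{eq:sumrule}) does not depend on how $\dah$ is measured. To
project its precision, we assume an ideal detector with full acceptance in
$z_0\le z\le1$. We use the Born cross section at 160\,GeV and the design
luminosity $\mathcal L=15\,\text{fb}^{-1}$~\cite{LoI,Ignatov}. To first order
in $\dah$, the expected event distribution is
\begin{equation*}
  dN=N_0\,f(z)\,[1+2\dah]\,\frac{dz}{z^2}\,,\qquad
  f(z)=1-0.999\,z+0.437\,z^2\,,
\end{equation*}
with $N_0=4\pi\alpha^2\mathcal L/Q_0^2=2.56\times10^{10}$. The first term of
Eq.~(\ref{eq:sumrule}) then has the unbiased estimator
\begin{equation}
  \frac{\kappa}{2N_0}\sum_{\text{events}}\frac{z\,w(z)}{f(z)}
  -\frac\kappa2\int_{z_0}^1w(z)\,\frac{dz}{z}\,.
  \label{eq:estimator}
\end{equation}
Up to relative corrections of order $\dah\sim10^{-3}$, its Poisson variance is
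\begin{equation}
  \sigma^2=\sigma_0^2\int_{z_0}^1\frac{w^2}{f}\,dz\,,\qquad
  \sigma_0=\frac{\kappa}{2\sqrt{N_0}}=1.768\times10^{-10}\,.
  \label{eq:variance}
\end{equation}
The integral equals 1.545, 2.225 and 3.777 for rules A, B and C.

Rules A and C treat the normalization as known, as do the projections of
Refs.~\cite{Ignatov,Boito}. This is an idealization: an error of 1\,ppm in
$N_0$ shifts rule~A by $2.3\times10^{-10}$. For rule~B, the second term of
Eq.~(\ref{eq:estimator}) vanishes by Eq.~(\ref{eq:shape}). A relative error in
$N_0$ then causes only the same relative error in the estimator. Rule~B is
therefore the one suited to the shape measurement that MUonE will perform.

The two external inputs need to be known only roughly. We allow each of the
three values of $D$ an error of 0.05, or about 2\%. For comparison, this is
roughly the shift of the light-quark term at $3\,\text{GeV}^2$ when
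$\alpha_s(M_Z^2)$ is moved from 0.115 to 0.120~\cite{Davier}. Added linearly,
the three errors give
\begin{equation*}
  0.05\,\Big(\frac{\alpha}{3\pi}\Big)^2\sum_i\frac{|d_i|}{13.7\,Z_i}
  <(0.26,\ 0.29,\ 0.27)\times10^{-10}\,.
\end{equation*}

Below $s_c$ we write $R=\frac14\beta^3|F_\pi|^2$, with
$\beta^2=1-4m_\pi^2/s$, and set $|F_\pi|^2=\varphi(s)\,s/s_c$. We assume only
that
\begin{equation}
  3\le\varphi(s)\le6\,,
  \label{eq:phi}
\end{equation}
and evaluate $a_{\text{thr}}$ at $\varphi=4.5$. For orientation, a single pole
that reproduces the pion charge radius gives $3.8<\varphi<5.6$. In these
variables
\begin{equation*}
  a_{\text{thr}}=54.7\times10^{-10}\int_{v>1/2}\varphi\,\beta^3\,\eta\,du\,.
\end{equation*}
For rules A and B, $\eta$ is positive in this range by
Eq.~(\ref{eq:interval}). All $S_j$ with $j\le2$ are positive as well. By
Eq.~(\ref{eq:cubic}), $\eta$ then exceeds the chord on each interval by at
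most $28\times10^{-5}$. The chord rises with $u$ while $\beta^3$ falls, so the
mean of their product is at most the product of their means (Chebyshev's
inequality). From the primitive
$-2(\operatorname{artanh}\beta-\beta-\beta^3/3)$, the integrals
$\int\beta^3du$ over the intervals $j=-2,\dots,1$ are below 0.021, 0.086,
0.150 and 0.202. Summing, $\int\beta^3\eta\,du<4.143\times10^{-3}$ for rule~A
and $5.416\times10^{-3}$ for rule~B. The error of $a_{\text{thr}}$ is
thus below $0.34\times10^{-10}$ and $0.45\times10^{-10}$, respectively.

\begin{table}[t]
  \caption{Projected uncertainties in units of $10^{-10}$, for
    $\ahlo=700\times10^{-10}$. The three theoretical bounds are added
    linearly. Their sum is combined in quadrature with the statistical error,
    which bounds the root-mean-square (rms) error for every allowed spectrum.
    Experimental systematics are not included.}
  \label{tab:budget}
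  \begin{center}\small
  \begin{tabular}{|l|c|c|c|}
    \hline
      & rule A & rule B & rule C\\
    normalization & known & free & known\\
    \hline
    statistical, Eq.~(\ref{eq:variance})
      & 2.20 (0.31\%) & 2.64 (0.38\%) & 3.44 (0.49\%)\\
    \hline
    remainder, Eq.~(\ref{eq:sumrule}) & 1.19 & 1.40 & 1.40\\
    Adler function & 0.26 & 0.29 & 0.27\\
    threshold, Eq.~(\ref{eq:phi}) & 0.34 & 0.45 & none\\
    \hline
    worst-case rms error & 2.84 (0.41\%) & 3.40 (0.49\%) & 3.82 (0.55\%)\\
    same, with $R$ known to 10\%
      & 2.26 (0.32\%) & 2.71 (0.39\%) & 3.46 (0.49\%)\\
    \hline
  \end{tabular}
  \end{center}
\end{table}

Table~\ref{tab:budget} collects the results. Its remainder entry allows the
whole spectrum to sit at the least favorable energy, and rough knowledge of $R$
removes most of it. Suppose a reference spectrum obeys
$|R-R_{\text{ref}}|\le0.1\,R$, a tolerance about twice the discrepancy between
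the experiments at the $\rho$ peak. Replacing $a_{\text{thr}}+a_{\text{rem}}$
by $\int\eta\,d\mu_{\text{ref}}$ then leaves an error of at most
\begin{equation}
  0.1\int|\eta|\,d\mu\le0.1\,(\delta\,\ahlo+a_{\text{thr}})
  \le(0.26,\ 0.32,\ 0.14)\times10^{-10}\,,
  \label{eq:ref}
\end{equation}
where we used $\varphi\le6$. This gives the last row of the table.

These figures can be compared with the published projections, which share the
normalization convention of rule~A. The Pad\'e analysis of Ref.~\cite{Boito}
finds errors of $^{+4.6}_{-3.4}\times10^{-10}$ for one model spectrum, without
external input. With our two loose inputs, rule~A gives at most
$2.84\times10^{-10}$ for every allowed spectrum. The derivative method of
Ref.~\cite{Ignatov} has statistical errors of $(2.1\text{--}5.9)\times10^{-10}$,
depending on the fit function. On the tested spectra its bias is small for the
lepton-like function, and reaches $2.4\times10^{-10}$ for other choices.
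Rule~A has essentially the lowest of these statistical errors. If, as in that
work, $e^+e^-$ data are admitted for the small correction, Eq.~(\ref{eq:ref})
limits the corresponding bias to $0.26\times10^{-10}$.

\section{The limits on any analysis of the MUonE data \label{sec:limits}}

We now ask how much better another method could do. We work in the Gaussian
limit of the counting model above, as appropriate for more than $10^{12}$
events. The data are then $F(z)$ plus white noise, and two spectra are
separated by
\begin{equation}
  \chi^2=\frac1{\sigma_0^2}\int_{z_0}^1f\,(F_1-F_2)^2\,dz\,.
  \label{eq:chi2}
\end{equation}

First, little statistical precision is lost by giving up the fit. Suppose the
spectrum were known up to its scale. As a representative case, take one narrow
resonance at $v=1/4$, or $\sqrt s=0.78$\,GeV. The Cram\'er--Rao bound for an
unbiased estimate of $\ahlo$ is
\begin{equation*}
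  \sigma\ge\frac{\sigma_0\,\Kh(1/4)}{\sqrt I}=2.14\times10^{-10}\,,\qquad
  I=\int_{z_0}^1\frac{f\,dz}{(1+z/4)^2}=0.527\,.
\end{equation*}
A free normalization adds an unknown multiple of $1/z$ to $F$. Projecting out
this direction lowers $I$ by $4.092^2/144.4$, to 0.411, and raises the bound to
$2.42\times10^{-10}$. Rules A and B are within 3\% and 9\% of these values,
although they assume no shape above $s_c$.

Second, positivity alone is not enough. We use Le~Cam's two-point
argument~\cite{LeCam}. Let two spectra give the values $a_1$ and $a_2$ of
$\ahlo$, and the likelihoods $P_1$ and $P_2$. Let $\hat a$ be any estimator,
with rms errors $E_1$ and $E_2$ in the two cases. Multiply
$|a_1-a_2|\le|\hat a-a_1|+|\hat a-a_2|$ by $\sqrt{P_1P_2}$, integrate over the
data, and apply the Cauchy--Schwarz inequality. For Gaussian data
$\int\sqrt{P_1P_2}=e^{-\chi^2/8}$, so that
\begin{equation}
  \max(E_1,E_2)\ge\tfrac12\,|a_1-a_2|\,e^{-\chi^2/8}\,.
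  \label{eq:lecam}
\end{equation}

Let $\mu_1$ be a point mass $M$ at $v=1/4$, with $M=796.2\times10^{-10}$, so
that $a_1=700\times10^{-10}$. Let $\mu_2$ consist of a mass $0.48\,M$ at
$v=1/\sqrt2$ and a mass $0.5297\,M$ at $v\to0$, which represents a very heavy
state. Table~\ref{tab:eta} gives $a_2-a_1=18.7\times10^{-10}$. On the other
hand,
\begin{equation*}
  \int_{z_0}^1f(z)\left[\frac1{1+z/4}-0.5297-\frac{0.48}{1+z/\sqrt2}\right]^2dz
  <1.4\times10^{-5}\,,
\end{equation*}
so that $\chi^2<2.85$. By Eq.~(\ref{eq:lecam}), {\em every estimator has an
rms error above $6.5\times10^{-10}$, or 0.9\%, for at least one of these two
non-negative spectra.} By continuity this remains true for a large finite mass
of the heavy state.

Exact knowledge of the threshold region helps little. Give both spectra the
same part below $s_c$, and let the mass at $v=1/4$ contribute
$620\times10^{-10}$, so that $M=705.2\times10^{-10}$. In $\mu_2$, replace it
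by $0.598\,M$ at $v=1/2$ and $0.4077\,M$ at $v\to0$. Then
$a_2-a_1=11.7\times10^{-10}$, the integral is below $4.8\times10^{-6}$, and
$\chi^2<0.77$. The lower limit becomes $5.3\times10^{-10}$, which is still
above 0.7\%.

Neither limit changes if both spectra are given the same QCD continuum above a
sufficiently high energy. Imposing only the asymptotic value of $R$ therefore
does not evade them. The test spectra are not realistic, but analyticity and
positivity do not exclude them. Any smaller error quoted from a fit to MUonE
data alone must rest on further assumptions implicit in the fit. In
Eq.~(\ref{eq:sumrule}) the additional information is explicit: three values of
the Adler function take the worst case from above 0.9\% to 0.55\% (rule~C).

\section{\boldmath Conclusions: prospects for a fit-free determination of
  $\ahlo$}

The leading hadronic term can be obtained from MUonE without extrapolating or
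parametrizing $\dah$. The sum rules of Eq.~(\ref{eq:sumrule}) hold to 0.2\% or
better for every non-negative spectral function. They use no lattice
calculation of the HVP and no $e^+e^-$ cross sections above 0.55\,GeV. At the
design luminosity the shape-only rule has a worst-case rms error of 0.49\%,
about one sixth of the difference between the 2020 and 2025 evaluations. This
falls to 0.39\% if $R$ is trusted to 10\%. No analysis based on analyticity
and positivity alone can guarantee the 0.5\% goal.

These are projections, and we report no new value of $\ahlo$. Radiative
corrections and the real acceptance will modify $f(z)$, and with it the
statistical errors, though not the sum rules. Multiple scattering, alignment
and the beam energy add errors that only the experiment can determine. Since
the estimator is linear, a relative distortion $\epsilon(z)$ of the cross
section shifts the result by $\frac\kappa2\int w\,\epsilon\,dz/z$ at leading
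order. Such effects can therefore be propagated directly once they are
measured.

\begin{thebibliography}{99}\small

\bibitem{FNAL} Muon $g-2$ Collaboration, D.~P.~Aguillard {\em et al.},
  {\em Phys.\ Rev.\ Lett.} {\bf 135}, 101802 (2025); arXiv:2606.17323.

\bibitem{WP20} T.~Aoyama {\em et al.}, {\em Phys.\ Rept.} {\bf 887}, 1 (2020).

\bibitem{WP25} R.~Aliberti {\em et al.}, {\em Phys.\ Rept.} {\bf 1143}, 1
  (2025).

\bibitem{BMW} A.~Boccaletti {\em et al.}, {\em Nature} {\bf 653}, 373 (2026).

\bibitem{CPTV} C.~M.~Carloni Calame, M.~Passera, L.~Trentadue and
  G.~Venanzoni, {\em Phys.\ Lett.} B {\bf 746}, 325 (2015).

\bibitem{Abbiendi} G.~Abbiendi {\em et al.}, {\em Eur.\ Phys.\ J.} C {\bf 77},
  139 (2017).

\bibitem{LoI} MUonE Collaboration, {\em Letter of Intent: the MUonE project},
  CERN-SPSC-2019-026 (2019).

\bibitem{Pocanic} D.~Po\v{c}ani\'c, {\em Muon magnetic anomaly: experimental
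  status and prospects}, arXiv:2512.02209.

\bibitem{LPdR} B.~E.~Lautrup, A.~Peterman and E.~de Rafael,
  {\em Phys.\ Rept.} {\bf 3}, 193 (1972).

\bibitem{Abbiendi22} G.~Abbiendi, {\em Phys.\ Scripta} {\bf 97}, 054007 (2022).

\bibitem{GdR} D.~Greynat and E.~de Rafael, {\em JHEP} {\bf 05}, 084 (2022).

\bibitem{Boito} D.~Boito, C.~Y.~London, P.~Masjuan and C.~Rojas,
  {\em Phys.\ Rev.} D {\bf 110}, 074012 (2024); C.~Rojas {\em et al.},
  arXiv:2411.10379.

\bibitem{Ignatov} F.~Ignatov, R.~N.~Pilato, T.~Teubner and G.~Venanzoni,
  {\em Phys.\ Lett.} B {\bf 848}, 138344 (2024).

\bibitem{BDS} S.~Bodenstein, C.~A.~Dominguez and K.~Schilcher,
  {\em Phys.\ Rev.} D {\bf 85}, 014029 (2012).

\bibitem{BG} G.~Backus and F.~Gilbert, {\em Geophys.\ J.\ R.\ Astron.\ Soc.}
  {\bf 16}, 169 (1968).

\bibitem{HLT} M.~Hansen, A.~Lupo and N.~Tantalo, {\em Phys.\ Rev.} D {\bf 99},
  094508 (2019).

\bibitem{Lawrence} S.~Lawrence, arXiv:2408.11766.

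\bibitem{Abbott} R.~Abbott, S.~Fields, W.~I.~Jay, P.~Oare and M.~Saccardi,
  arXiv:2605.20509.

\bibitem{KNT} A.~Keshavarzi, D.~Nomura and T.~Teubner, {\em Phys.\ Rev.} D
  {\bf 97}, 114025 (2018).

\bibitem{EJKV} S.~Eidelman, F.~Jegerlehner, A.~L.~Kataev and O.~Veretin,
  {\em Phys.\ Lett.} B {\bf 454}, 369 (1999).

\bibitem{Davier} M.~Davier, D.~D\'iaz-Calder\'on, B.~Malaescu, A.~Pich,
  A.~Rodr\'iguez-S\'anchez and Z.~Zhang, arXiv:2302.01359.

\bibitem{JN} F.~Jegerlehner and A.~Nyffeler, {\em Phys.\ Rept.} {\bf 477}, 1
  (2009).

\bibitem{LeCam} L.~Le Cam, {\em Ann.\ Statist.} {\bf 1}, 38 (1973).

\end{thebibliography}

\end{document}
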